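# Symmetry breaking and few-body binding in the bosonic single-impurity Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that spontaneous symmetry breaking in the bosonic single-impurity Anderson model is decided by a few-body problem. For bath exponents $0<s\le 0.499$, and for all values of the impurity energy, repulsion and hybridization, the global gauge symmetry is broken if and only if the impurity binds arbitrarily many bosons. The $n$-th Mott lobe is exactly the region in which $n$ bosons bind and the next one does not. We give the first two lobes in closed form. For all $s<1/2$, the lobes never touch and are bordered by a Bose-Einstein condensate. The impurity occupancy is generically singular at both borders of the first condensed region, although one of them appears smooth in exact diagonalization. For $0.7\le s<1$, by contrast, the first two lobes meet with no condensate between them.

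## I. Introduction

Quantum impurity models are among the simplest strongly correlated systems [1], and they are the building blocks of dynamical mean field theory. The bosonic version of that theory [2], together with the prospect of cold-atom quantum dots, has drawn attention to the bosonic single-impurity Anderson model (B-SIAM). It consists of one orbital with a local repulsion, which exchanges particles with a gapless bath.

What is known about its phase diagram comes from numerical work. Using the numerical renormalization group (NRG), Lee and Bulla [3] found Mott lobes separated by a phase with Bose-Einstein condensation (BEC) for bath exponents $s<1$. Lee, Byczuk and Bulla [4] observed that the number of bosons attached to the impurity saturates in the lobes and keeps growing in the BEC phase. Warnes and Miranda [5] then located the boundaries at $s=0.4$ from the response to a symmetry-breaking field, by exact diagonalization with at most six bosons. They recovered the NRG phase diagram. They also reported that the occupancy has a kink at one border of each BEC region and is smooth at the other.

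Related models have been studied as well. For a two-level impurity, Shi *et al.* [6] analyzed bound states of many bosons. Wang *et al.* [7] found numerically a single transition at $s=0.3$, and several preceding jumps of the particle number at $s=0.7$. A transition has been proved for the ordinary spin-boson model [8], which maps onto an Ising model and does not conserve particle number. We know of no corresponding proof for the B-SIAM.

It is not obvious that a calculation with a few bosons can locate this transition, since the condensate contains infinitely many. A group of bosons might bind where a single one does not. Conversely, one more boson might bind without any condensate forming. We will show that the first possibility never occurs. The second is excluded for $s\le0.499$ but does occur for $s\ge0.7$. This turns the main finding of Ref. [5] into an exact statement, valid for all couplings with no discretization or truncation. It also shows that the reported smoothness of the occupancy does not hold in the untruncated model.

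We borrow three tools. The first is Ginibre's duplication of variables [9], which Miyao adapted to the Bose-Hubbard model [10]. The second is the strategy of combining an infrared bound with a sum rule [11]. The third is the passage from long-range order to symmetry breaking through a trial state [12].

Section II defines the model and its binding energies, and Section III defines the order parameter. Section IV derives the inequalities we need. The phase diagram is obtained in Section V A and the behavior near its boundaries in Section V B. Section VI lists what remains open. Two longer arguments are placed in appendices.

## II. The bosonic single-impurity Anderson model

We consider the Hamiltonian of Refs. [3–5] at zero temperature and zero chemical potential. The bath cutoff is the unit of energy, and we reverse the sign of the bath operators:

$$
H=\varepsilon_0\hat n_0+\frac U2\hat n_0(\hat n_0-1)+\int\Big\{\omega\, b^\dagger(\omega)b(\omega)-V(\omega)\big[b^\dagger(\omega)b_0+b_0^\dagger b(\omega)\big]\Big\}d\omega . \tag{2.1}
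$$

Here $\hat n_0=b_0^\dagger b_0$ and $V(\omega)^2=J(\omega)=2\alpha\omega^s$. Integrals over $d\omega$ run from 0 to 1 unless stated otherwise. We assume $U>0$, $\alpha>0$ and $0<s<1$ throughout. The letters $c$ and $C$ denote positive constants, uniform for $(\varepsilon_0,U,\alpha)$ in compact sets.

The bath enters through

$$
\Gamma=\int\frac{J}{\omega}d\omega=\frac{2\alpha}{s},\qquad D(x)=\Gamma-\int\frac{J\,d\omega}{\omega+x}.
$$

With $\gamma=2\pi\alpha/\sin\pi s$, we have $D(x)\sim\gamma x^s$ and $D'(x)\sim s\gamma x^{s-1}$ as $x\to0$. Moreover, $D'(x)\le s\gamma x^{s-1}$ for all $x>0$. Completing the square with $\tilde b(\omega)=b(\omega)-Vb_0/\omega$ gives

$$
H=\int\omega\,\tilde b^\dagger(\omega)\tilde b(\omega)\,d\omega+(\varepsilon_0-\Gamma)\hat n_0+\frac U2\hat n_0(\hat n_0-1). \tag{2.2}
$$

Thus $H$ is bounded below, and a bound on $\langle H\rangle$ bounds both $\langle\hat n_0\rangle$ and the first term of Eq. (2.2).

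We will also use the exact chain form of the model [13]. The one-body part is $\sum_{j,k\ge0}h_{jk}b_j^\dagger b_k$, where $h$ is bounded and tridiagonal with $h_{j,j+1}<0$. For $j\ge1$, $b_j=\int p_j(\omega)V(\omega)b(\omega)d\omega$, where the $p_j$ are the real orthonormal polynomials of the weight $J$. In the chain occupation basis, all off-diagonal elements of $H$ are nonpositive, and hopping connects all configurations with a given particle number $\hat N$.

Let $E_N$ be the bottom of the spectrum with $N$ bosons, so that $E_0=0$. We define the binding energies and the ground-state energy by

$$
\eta_N=E_{N-1}-E_N,\qquad E=\inf_NE_N=-\sum_{N\ge1}\eta_N .
$$

A boson can be added to the bath at arbitrarily low energy, so $\eta_N\ge0$.

If $\eta_N>0$, then $E_N$ is an isolated eigenvalue. This is the HVZ theorem [14]. Its localization proof applies here because the hopping is bounded and a boson kept away from site 0 is free and has nonnegative energy. By the Perron-Frobenius theorem [14], the normalized eigenvector $\psi_N$ is unique and can be taken with strictly positive components. We let $\psi_0$ be the vacuum.

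Lemma 1 below shows that the $\eta_N$ are nonincreasing. The number of bound bosons is therefore

$$
N_*=\#\{N:\eta_N>0\}\in\{0,1,2,\dots,\infty\}.
$$

We call the set of parameters with $N_*=n<\infty$ the Mott lobe $\mathcal M_n$.

The one-boson problem is the non-interacting one solved in Refs. [3, 5]. For $\varepsilon_0\ge\Gamma$ there is no bound state below the band. For $\varepsilon_0<\Gamma$ there is exactly one. Its binding energy $B=\eta_1$ and its impurity weight $Z$ obey

$$
B+D(B)=\Gamma-\varepsilon_0,\qquad Z=[1+D'(B)]^{-1}. \tag{2.3}
$$

## III. Spontaneous symmetry breaking

Following Ref. [5], we couple a field to the impurity. Let $E(\varphi)$ be the infimum of $H-\varphi(b_0+b_0^\dagger)$ over normalized states with a bounded number of bosons. This function is finite, even and concave. The order parameter is

$$
m=\lim_{\varphi\downarrow0}\frac{E-E(\varphi)}{2\varphi}=\inf_{\varphi>0}\frac{E-E(\varphi)}{2\varphi}. \tag{3.1}
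$$

It is the value of $\langle b_0\rangle$ obtained by removing the truncation first and the field afterwards. Since the impurity occupancy is bounded, we do not divide by the particle number. We say that there is BEC when $m>0$.

An equivalent definition is

$$
m=\max\Big\{\lim_k\mathrm{Re}\,\langle b_0\rangle_{\Psi_k}\;:\;\langle H\rangle_{\Psi_k}\to E\Big\}. \tag{3.2}
$$

Indeed, the variational principle shows that no such limit exceeds $m$. Conversely, a state within $\varphi^2$ of $E(\varphi)$ has $\mathrm{Re}\langle b_0\rangle\ge m-\varphi/2$, and its energy $\langle H\rangle$ tends to $E$ as $\varphi\to0$.

Now take any state with $\langle b_0\rangle=\lambda$ and $\langle b(\omega)\rangle=\beta(\omega)$. A coherent displacement of the bath changes $\beta$ at will and leaves $\lambda$ and all connected correlations unchanged. Equation (2.2) then gives

$$
\int\omega\,|\beta-V\lambda/\omega|^2d\omega\le\langle H\rangle-E. \tag{3.3}
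$$

For $\eta>0$, add the inequality $\eta\int|\beta|^2d\omega\le\eta\langle\hat N\rangle$ and minimize the left side over $\beta$. The result is

$$
E\le\langle H+\eta\hat N\rangle-D(\eta)\,|\langle b_0\rangle|^2. \tag{3.4}
$$

## IV. Analytical method

Suppose $\eta_N>0$, and write $K=H-E_N$. The commutator $[H,b(\omega)]=-\omega b(\omega)+Vb_0$ gives

$$
b(\omega)\psi_N=V(\omega)(K+\omega)^{-1}b_0\psi_N. \tag{4.1}
$$

Let $A_N$ be the spectral measure of $K$ in the vector $b_0\psi_N$. It is supported on $[\eta_N,\infty)$, and its total mass $\langle\hat n_0\rangle$ is bounded uniformly in $N$. Its weight at $\eta_N$ is $g_N^2$, where $g_N=\langle\psi_{N-1}|b_0|\psi_N\rangle>0$. The existence of $\psi_{N-1}$ follows from part (a) of the next lemma.

### A. Two copies of the model

**Lemma 1.** (a) $\eta_{N+1}\le\eta_N$ for all $N\ge1$. (b) If $\eta_N>0$, then $g_N^2[1+D'(\eta_N)]\ge1$.

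Part (a) says that $E_N$ is convex in $N$. This is not a general property of repulsive particles, and it can fail for electrons [15]. Stability-preserving semigroups [16] offer a related approach to such inequalities. We give a direct proof by the duplication of Refs. [9, 10].

*Proof.* Take a second copy $H'$ with operators $b_j'$, and set

$$
b_j=(c_j-id_j)/\sqrt2,\qquad b_j'=(c_j+id_j)/\sqrt2 .
$$

The one-body part of $H+H'$ keeps its form. The interaction becomes

$$
\frac U4\big[c_0^{\dagger2}c_0^2+d_0^{\dagger2}d_0^2+4c_0^\dagger c_0d_0^\dagger d_0\big]-\frac U4\big[c_0^{\dagger2}d_0^2+d_0^{\dagger2}c_0^2\big]. \tag{4.2}
$$

In the occupation basis of the $c_j$ and $d_j$, all off-diagonal elements of $H+H'$ are nonpositive. Hence $e^{-t(H+H')}$ has nonnegative elements in that basis.

(a) Let $z_N(t)=\langle0|b_0^Ne^{-tH}b_0^{\dagger N}|0\rangle$. Every $N$-boson basis vector is bounded componentwise by a multiple of $e^{-H}b_0^{\dagger N}|0\rangle$, so $-t^{-1}\ln z_N(t)\to E_N$. Now

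$$
X\equiv b_0^\dagger b_0'^\dagger=\tfrac12(c_0^{\dagger2}+d_0^{\dagger2}),\qquad \tfrac12(b_0^{\dagger2}+b_0'^{\dagger2})=\tfrac12(c_0^{\dagger2}-d_0^{\dagger2}).
$$

The components of $\frac12(b_0^{\dagger2}+b_0'^{\dagger2})X^{N-1}|0\rangle$ are therefore bounded in modulus by those of $X^N|0\rangle$. Taking the expectation of $e^{-t(H+H')}$ in both vectors gives $\frac12z_{N+1}z_{N-1}\le z_N^2$. Letting $t\to\infty$ gives $E_{N+1}+E_{N-1}\ge2E_N$.

(b) Apply $e^{-t(H+H'-E_N-E_{N-1})}$ to $X^{N-1}c_0^\dagger|0\rangle$ and to $X^{N-1}d_0^\dagger|0\rangle$, and let $t\to\infty$. The limits are positive multiples of

$$
\Omega_c=\frac{\psi_N\otimes\psi_{N-1}+\psi_{N-1}\otimes\psi_N}{\sqrt2},\qquad
\Omega_d=\frac{\psi_N\otimes\psi_{N-1}-\psi_{N-1}\otimes\psi_N}{i\sqrt2}.
$$

Both vectors thus have nonnegative components. With $S=\sum_jb_j^\dagger b_j'$, we have $\sum_jd_j^\dagger c_j=-\frac i2(\hat N-\hat N'+S-S^\dagger)$. Therefore

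$$
0\le\Big\langle\Omega_c\Big|\sum_jd_j^\dagger c_j\Big|\Omega_d\Big\rangle=\frac12\Big[\sum_j\langle\psi_{N-1}|b_j|\psi_N\rangle^2-1\Big].
$$

The last sum is independent of the one-particle basis. By Eq. (4.1), it equals $g_N^2[1+D'(\eta_N)]$. ∎

### B. An infrared bound

Let $\eta_N>0$ and $\eta_{N+1}\le\eta\le\eta_N$. By Lemma 1, the operator

$$
K_\eta=H-E_N+\eta(\hat N-N)
$$

is nonnegative, and it annihilates $\psi_N$. For a bath mode $a=\int f(\omega)b(\omega)d\omega$ with real $f\in L^2$, we have in the state $\psi_N$

$$
\langle aK_\eta a^\dagger\rangle+\langle a^\dagger K_\eta a\rangle=\langle[a,[K_\eta,a^\dagger]]\rangle=\int(\omega+\eta)f^2d\omega .
$$

Dropping the first term and using Eq. (4.1), we obtain

$$
\int dA_N(x)\,(x-\eta)\Big(\int\frac{Vf\,d\omega}{\omega+x}\Big)^2\le\int(\omega+\eta)f^2d\omega. \tag{4.3}
$$

The first consequence is that the binding energies cannot fall too quickly.

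**Lemma 2.** If $\eta_N>0$, then

$$
D(\eta_{N+1})\ge D(\eta_N)-\eta_N\,[1+2D'(\eta_N)]. \tag{4.4}
$$

*Proof.* We may assume $\eta_{N+1}<\eta_N$, and we take $\eta$ strictly between them. Keep only the weight at $x=\eta_N$ in Eq. (4.3), and choose $f=V/[(\omega+\eta)(\omega+\eta_N)]$. This gives

$$
\frac1{g_N^2}\ge\int\frac{(\eta_N-\eta)J\,d\omega}{(\omega+\eta)(\omega+\eta_N)^2}=\frac{D(\eta_N)-D(\eta)}{\eta_N-\eta}-D'(\eta_N).
$$

By Lemma 1(b), the left side is at most $1+D'(\eta_N)$. Letting $\eta\downarrow\eta_{N+1}$ proves the claim. ∎

As $\eta_N\to0$, the right side of Eq. (4.4) behaves as $(1-2s)D(\eta_N)$. For $s<1/2$ there is thus a number $\eta_*>0$ such that

$$
D(x)>x[1+2D'(x)]\qquad\text{for }0<x<\eta_*. \tag{4.5}
$$

It depends only on $\alpha$ and $s$, and can be chosen locally uniformly in $\alpha$. Induction on $N$ now gives, for $s<1/2$,

$$
0<\eta_N<\eta_*\ \text{ for some }N\quad\Longrightarrow\quad N_*=\infty. \tag{4.6}
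$$

In words, one weakly bound boson forces infinitely many others to bind.

### C. From binding energies to the order parameter

The second consequence of Eq. (4.3) limits the number of bosons that can bind without condensing.

**Lemma 3.** Let $0<s<1$ and $N_*=\infty$. Then, as $\Lambda\to0$,

$$
\sum_{N\ge1}\min(\eta_N,\Lambda)\le Cm^2\Lambda^s+[\sigma+o(1)]\,\Lambda\ln\frac1\Lambda,\qquad \sigma=\frac{s}{2\pi}\tan\frac{\pi s}2, \tag{4.7}
$$

uniformly on compact sets of parameters.

*Proof.* We have $\eta_N\to0$ and $E_N\to E$. Along a subsequence, the $A_N$ converge to a finite measure $A$ on $[0,\infty)$, when tested against continuous functions that vanish at infinity. For bounded $f$ supported away from zero, Eq. (4.3) becomes

$$
\int dA(x)\,x\Big(\int\frac{Vf\,d\omega}{\omega+x}\Big)^2\le\int\omega f^2d\omega. \tag{4.8}
$$

*The weight at zero.* Suppose $A(\{0\})>0$, and fix $\epsilon>0$. Let $u$ be the projection of $b_0\psi_N$ onto $K<\epsilon$. Then $\liminf\|u\|^2\ge A(\{0\})$. The state $(\psi_N+u/\|u\|)/\sqrt2$ has energy at most $E_N+\epsilon$, and $\langle b_0\rangle=\|u\|/2$ in it. Letting $N\to\infty$ and then $\epsilon\to0$, Eq. (3.2) gives

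$$
A(\{0\})\le4m^2. \tag{4.9}
$$

*A trial state.* Starting from $\psi_N$, trace out the bath modes with $\omega<\Lambda$ and replace them by the vacuum. We evaluate $H+\Lambda\hat N$ in this mixed state using Eq. (4.1), and discard the negative term due to the removed kinetic energy. As $N\to\infty$ we find

$$
\min_n(E_n+\Lambda n)-E\le C\Lambda+\int dA(x)\,[k_1(x)+\Lambda k_2(x)], \tag{4.10}
$$

where

$$
k_1(x)=2\int_0^\Lambda\frac{J\,d\omega}{\omega+x},\qquad k_2(x)=\int_\Lambda^1\frac{J\,d\omega}{(\omega+x)^2}.
$$

The left side is at least $\sum_N\min(\eta_N,\Lambda)$, because $E_n-E=\sum_{N>n}\eta_N$. By Eq. (4.9), the point $x=0$ contributes at most $Cm^2\Lambda^s$ to the right side.

*The weight at $x>0$.* For $y\le1/2$, choose $f=V$ on $(y,2y)$ and zero elsewhere. Equation (4.8) then gives $A([y,2y])\le Cy^{1-s}$. For larger $y$ the same bound follows from the finite mass of $A$. We also have

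$$
k_1\le C\min(\Lambda^s,\Lambda^{1+s}/x),\qquad k_2\le\min(C\Lambda^{s-1},s\gamma x^{s-1}).
$$

Summing over dyadic intervals gives $\int_{x>0}k_1\,dA\le C\Lambda$. In the same way, for any fixed $R>1$, the ranges $0<x<R\Lambda$ and $x>1/R$ contribute at most a constant $C_R$ to $\int k_2\,dA$.

For the remaining range, choose $f=V\omega^{-1-s/2}$ on $(\Lambda,1)$ and zero elsewhere. Then $\int\omega f^2d\omega=2\alpha\ln(1/\Lambda)$. For $R\Lambda\le x\le1/R$,

$$
\int\frac{Vf\,d\omega}{\omega+x}\ge2\alpha I_R\,x^{s/2-1},\qquad I_R=\int_{1/R}^R\frac{y^{s/2-1}}{1+y}dy .
$$

Equation (4.8) therefore yields

$$
\int_{R\Lambda}^{1/R}k_2\,dA\le s\gamma\int_{R\Lambda}^{1/R}x^{s-1}dA\le\frac{s\gamma}{2\alpha I_R^2}\ln\frac1\Lambda .
$$

As $R\to\infty$, $I_R\to\pi/\sin(\pi s/2)$, and the prefactor tends to $\sigma$. ∎

## V. Results

### A. Symmetry breaking and the phase diagram

We can now state the main result.

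**Theorem 1.** For $0<s<1$, the order parameter vanishes on every lobe $\mathcal M_n$, including its boundary points that belong to the lobe. For $0<s\le0.499$ the converse also holds, so that for all $\varepsilon_0$, $U>0$ and $\alpha>0$,

$$
m>0\quad\Longleftrightarrow\quad E_{N+1}<E_N\ \text{ for all }N. \tag{5.1}
$$

*Proof.* The first statement is proved in Appendix A. For the second, suppose that $N_*=\infty$ and $m=0$. Lemma 3 with $\Lambda=\eta_N$ gives

$$
N\le[\sigma+o(1)]\ln(1/\eta_N).
$$

On the other hand, Lemma 2 gives $\liminf D(\eta_{N+1})/D(\eta_N)\ge1-2s$. Since $D(x)\sim\gamma x^s$, this implies

$$
\ln\frac1{\eta_N}\le[1+o(1)]\,\frac Ns\ln\frac1{1-2s}.
$$

Together, the two inequalities require

$$
\tan\frac{\pi s}2\,\ln\frac1{1-2s}\ge2\pi .
$$

For $s\le0.499$, the left side is smaller than $\ln500<2\pi$. This is a contradiction. ∎

Theorem 1 and Eq. (4.6) show that finitely many particle-number sectors decide the phase at any point. Let $N$ be the first index with $\eta_N<\eta_*$; it satisfies $N\le1+|E|/\eta_*$. If $\eta_N=0$, the point lies in $\mathcal M_{N-1}$. Otherwise there is BEC.

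In particular, the lobe $\mathcal M_n$ is determined exactly by the sectors with at most $n+1$ bosons. This explains why a truncation as severe as that of Ref. [5] can reproduce the phase diagram.

Two further properties hold for all $s<1/2$.

First, the lobes are closed and never touch. Indeed, Eq. (4.6) gives $\eta_n\ge\eta_*$ on $\mathcal M_n$ for $n\ge1$, and the $\eta_N$ are continuous in the parameters.

Second, $m$ tends to zero as a lobe is approached. The function $E(\varphi)$ is concave and finite, hence continuous, in $(\varepsilon_0,U,\sqrt\alpha)$. By Eq. (3.1), $m$ is an infimum of continuous functions. It is therefore upper semicontinuous, and it vanishes on the lobe.

The first two lobes can be written down. For $\varepsilon_0<\Gamma$, let $\rho$ be the one-boson spectral measure at the impurity with the bound state at $-B$ removed. It is determined by

$$
r(x)\equiv\int\frac{d\rho(\omega)}{\omega+x}=G(x)-\frac Z{x-B},\qquad G(x)=\frac1{x+D(x)-B-D(B)}. \tag{5.2}
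$$

Define

$$
\mathcal P(\varepsilon_0,\alpha)=\frac{2Z}{\Gamma-\varepsilon_0}-\frac{Z^2}B-\iint\frac{d\rho(\omega)\,d\rho(\omega')}{B+\omega+\omega'}. \tag{5.3}
$$

**Theorem 2.** For $0<s<1$,

$$
\mathcal M_0=\{\varepsilon_0\ge2\alpha/s\},\qquad \mathcal M_1=\{\varepsilon_0<2\alpha/s,\ \ U\mathcal P\ge1\}. \tag{5.4}
$$

If $0.7\le s<1$, then for every $U$ and $\alpha$ the lobe $\mathcal M_1$ contains all $\varepsilon_0$ sufficiently close to $2\alpha/s$ from below. The two lobes thus meet along the whole line $\varepsilon_0=2\alpha/s$, with $m=0$ on both sides.

The proof is in Appendix B. The two-body calculation itself is standard. It determines the phase because of Lemma 1 and Theorem 1.

The last statement shows that the separation of the lobes by BEC, reported for $s<1$ in Ref. [3], does not extend over that whole range. It agrees with the intermediate steps found numerically for the two-level impurity [7].

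### B. Other observables

We next consider the energy, the order parameter and the occupancy just outside a lobe.

**Theorem 3.** Let $0<s<1/2$. Every point of $\mathcal M_n$ has a neighborhood in which, outside $\mathcal M_n$,

$$
E_n-E\ge c\,\eta_{n+1}^{2s},\qquad m^2\ge c\,\eta_{n+1}^{s}>0. \tag{5.5}
$$

*Proof.* Write $\eta=\eta_{n+1}$ and $g=g_{n+1}$. In a small neighborhood, $\eta$ is small and, if $n\ge1$, $\eta_n\ge c$. Outside the lobe $\eta>0$, so $N_*=\infty$ by Eq. (4.6). The operator $K_\eta=H-E_n+\eta(\hat N-n)$ annihilates both $\psi_n$ and $\psi_{n+1}$.

Introduce the orbital of the last boson, and the part of $\psi_{n+1}$ that this orbital does not account for:

$$
a=b_0+\int\frac{V\,b(\omega)}{\omega+\eta}d\omega,\qquad \xi=\frac{\psi_{n+1}}g-a^\dagger\psi_n .
$$

We have $[a,a^\dagger]=1+D'(\eta)$, and Eq. (4.1) gives $\langle\psi_n|a|\psi_{n+1}\rangle=g[1+D'(\eta)]$. Hence, by Lemma 1(b),

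$$
\|\xi\|^2=g^{-2}-[1+D'(\eta)]+\|a\psi_n\|^2\le\|a\psi_n\|^2 .
$$

For $n=0$ the right side vanishes. For $n\ge1$, Eq. (4.1) gives $\|a\psi_n\|\le(1+\Gamma/\eta_n)\|b_0\psi_n\|\le C$. Thus $\zeta=\xi+a\psi_n$ stays bounded as $\eta\to0$, although $[a,a^\dagger]$ diverges.

For $0\le\lambda\le1$, consider the trial state

$$
\Phi_\lambda=W(\psi_n+\lambda\zeta),\qquad W=e^{\lambda(a^\dagger-a)} .
$$

Its expansion is $\Phi_\lambda=\psi_n+\lambda\psi_{n+1}/g+O(\lambda^2)$. Because of the form of $a$, the terms linear in the bath operators cancel in $W^\dagger K_\eta W-K_\eta$. We are left with

$$
W^\dagger K_\eta W=K_\eta+\sum_{r=1}^4\lambda^rH_r .
$$

Each $H_r$ is a polynomial in $b_0$ and $b_0^\dagger$ with bounded coefficients, and it changes the particle number by an amount with the parity of $r$.

Consequently $\langle\Phi_\lambda|K_\eta|\Phi_\lambda\rangle$ is an even polynomial in $\lambda$ of degree at most six. Its terms of order $1$ and $\lambda^2$ vanish, since $K_\eta\psi_n=K_\eta\psi_{n+1}=0$. The other coefficients are matrix elements of $H_2$, $H_3$ and $H_4$ between $\psi_n$ and $\zeta$. These vectors have bounded norm and contain at most $n+1$ bosons. As $\|\Phi_\lambda\|\ge1$, the normalized state has $\langle K_\eta\rangle\le C\lambda^4$.

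Similarly,

$$
\langle\Phi_\lambda|b_0|\Phi_\lambda\rangle=\lambda\|\Phi_\lambda\|^2+\lambda\big(\langle\psi_n|b_0|\zeta\rangle+\langle\zeta|b_0|\psi_n\rangle\big).
$$

The derivative at $\lambda=0$ equals $\langle\psi_n|b_0|\psi_{n+1}\rangle/g=1$, so the bracket vanishes. The normalized state therefore has $\langle b_0\rangle=\lambda$, and Eq. (3.4) gives

$$
E\le E_n+n\eta+C\lambda^4-D(\eta)\lambda^2 .
$$

Choosing $\lambda^2=D(\eta)/2C$ proves the first inequality, because $\eta\ll\eta^{2s}$.

Finally, apply Lemma 3 with $\Lambda=\eta$. Its left side equals $n\eta+E_n-E$. Thus $c\eta^{2s}\le Cm^2\eta^s+C\eta\ln(1/\eta)$, and the second inequality follows. ∎

Now vary $\varepsilon_0$ at fixed $U$ and $\alpha$, and let $\delta>0$ be the distance from a lobe. Consider the boundary of $\mathcal M_0$, or a boundary point of $\mathcal M_1$ at which $\partial\mathcal P/\partial\varepsilon_0\ne0$. By Sard's theorem, for each $\alpha$ the latter condition holds at all boundary points for almost every $U$.

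Equations (2.3) and (B2) show that $\eta_{n+1}$ is asymptotically proportional to $\delta^{1/s}$ at these points. This is the exponent $1/s$ found by the NRG [3]. For $s<1/2$, Theorem 3 becomes

$$
m\ge c\,\delta^{1/2},\qquad E_n-E\ge c\,\delta^2. \tag{5.6}
$$

**Corollary.** For $0<s<1/2$, the impurity occupancy $n_0=\partial E/\partial\varepsilon_0$ is not differentiable at any of these boundary points.

*Proof.* The isolated eigenvalue $E_n$ is analytic across the boundary, and $E_n-E$ vanishes on the Mott side. If $n_0$ were differentiable there, the derivative of $E_n-E$ would be $o(\delta)$. We would then have $E_n-E=o(\delta^2)$, contradicting Eq. (5.6). ∎

The occupancy is thus singular at both borders of the region between $\mathcal M_0$ and $\mathcal M_1$. This includes the border that appears smooth in Ref. [5].

A fixed truncation cannot resolve this singularity. For $N_{\max}>n$, Lemma 1 gives

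$$
0\le E_n-E_{N_{\max}}\le N_{\max}\,\eta_{n+1}=O(N_{\max}\delta^{1/s}),
$$

and $\delta^{1/s}\ll\delta^2$. Capturing a fixed fraction of the condensation energy requires at least of order $\delta^{2-1/s}$ bosons, a number that diverges at the boundary.

## VI. Discussion and conclusions

For $0<s\le0.499$, we have shown that the B-SIAM has exactly two kinds of ground state. Either it binds finitely many bosons and the gauge symmetry is intact, or it binds arbitrarily many and the symmetry is broken. The proof compares two rates. Lemma 2 forces a minimum number of bosons to bind on each logarithmic energy scale, and Lemma 3 shows that so many cannot be accommodated without a condensate.

For impurity solvers, this separates two tasks. The position of the $n$-th lobe requires only $n+1$ bosons and no symmetry-breaking field. The behavior just inside the condensed phase requires a truncation that grows as the boundary is approached.

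Several questions remain open. For $0.499<s<1/2$, Theorem 3 gives BEC next to every lobe, but we have not proved it throughout their complement. The restriction comes from the constants in Lemmas 2 and 3, and we do not expect it to be physical. For $s\ge1/2$, we have not determined whether infinite binding always implies BEC, nor the precise exponent at which the lobes begin to touch. Finally, Eq. (5.6) gives only lower bounds. Matching upper bounds would establish the order-parameter exponent $1/2$ and show that the singularity of the occupancy is a finite kink.

## Appendix A: Absence of symmetry breaking in the Mott lobes

Let $N_*=n<\infty$, so that $\psi_n$ has energy $E$. By Eq. (3.2), there are normalized states $\Psi_k$, each with a bounded number of bosons, such that $\langle H\rangle\to E$ and $\mathrm{Re}\langle b_0\rangle\to m$. We show that $m>0$ would give some mode an arbitrarily large amplitude, whereas comparison with $\psi_n$ bounds that amplitude.

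### 1. The amplitude along the chain

For $j\ge1$, write

$$
b_j=\phi_jb_0+\int p_jV\,\tilde b(\omega)\,d\omega,\qquad \phi_j=\int\frac{p_jJ}\omega d\omega .
$$

Since $\int p_j^2J\omega^{-1}d\omega<\infty$, Eq. (2.2) shows that each $\langle b_j^\dagger b_j\rangle$ is bounded in $k$. Equation (3.3) gives $\mathrm{Re}\langle b_j\rangle\to m\phi_j$.

The $\phi_j$ are nonnegative. Up to a positive factor, they are limits of the $(j,1)$ element of the resolvent of the bath chain below its spectrum.

Moreover, $\sum_j\phi_j^2=\infty$. Otherwise $w=\sum_j\phi_jp_jV$ would be square integrable, and $Vw-J/\omega$ would be orthogonal to all polynomials. This would force $w=V/\omega$, which is not square integrable.

Fix a length $L$, and define the normalized mode

$$
a=\ell_L^{-1}\sum_{j=1}^L\phi_jb_j,\qquad \ell_L^2=\sum_{j=1}^L\phi_j^2 .
$$

Then $\mathrm{Re}\langle a\rangle\to m\ell_L$, and $\ell_L\to\infty$ with $L$. It suffices to prove

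$$
\limsup_k|\langle a\rangle|^2\le4n+1. \tag{A1}
$$

### 2. Local positivity of approximate ground states

In the doubled system of Lemma 1, let $\Theta_k=\Psi_k\otimes\psi_n$ and $\mathcal K=H+H'-2E\ge0$. Then $\langle\mathcal K\rangle\to0$.

Let $x$ and $y$ be occupation configurations of the $c_j$ and $d_j$ on sites $0,\dots,L$. Suppose they have the same total number $M$ and the same parity of the number of $d$ particles. We claim that

$$
\liminf_k\mathrm{Re}\,\big\langle\Theta_k\big|\,\big(|x\rangle\langle y|\big)\,\big|\Theta_k\big\rangle\ge0, \tag{A2}
$$

where the operator acts as the identity on the other sites.

The matrix $\mathcal K$ is real, so we may treat the real and imaginary parts of $\Theta_k$ separately. Write either one as $u-v$, where $u$ and $v$ have nonnegative components and disjoint supports. Since $\langle u|\mathcal K|v\rangle\le0$, both $\langle u|\mathcal K|u\rangle$ and $\langle v|\mathcal K|v\rangle$ tend to zero. For every $t>0$ it follows that

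$$
\langle u|e^{-t\mathcal K}|v\rangle\le t\,\langle u|\mathcal K|u\rangle^{1/2}\langle v|\mathcal K|v\rangle^{1/2}\to0. \tag{A3}
$$

Let $-T$ be the off-diagonal part of $\mathcal K$ that acts within sites $0,\dots,L$, restricted to local particle number $M$. It is a finite matrix on those sites. Hopping and the pair conversion in Eq. (4.2) connect $x$ to $y$, so $(T^r)_{xy}>0$ for some $r\ge0$. To prove Eq. (A2), it is thus enough to show that $\langle u|T^r|v\rangle\to0$.

The operator $\mathcal K_T=\mathcal K+T$ is bounded below and still has nonpositive off-diagonal elements. All terms of the Dyson expansion in $T$ are therefore nonnegative, and

$$
\langle u|e^{-t\mathcal K}|v\rangle\ge\int_{t_0+\dots+t_r=t}\langle u|e^{-t_0\mathcal K_T}Te^{-t_1\mathcal K_T}\cdots Te^{-t_r\mathcal K_T}|v\rangle\,dt_1\cdots dt_r. \tag{A4}
$$

We next check that the vectors $T^iv$, $0\le i\le r$, have energies bounded in $k$. This is clear for $i=0$. For $i\ge1$, split $\mathcal K$ into three parts: sites $0,\dots,L$, the sites beyond $L$, and the bond joining them.

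In $v$, the first part is bounded below, and the bond has bounded expectation because the site occupancies do. The second part, which is nonnegative, therefore has bounded expectation in $v$. It commutes with $T$, so it also has bounded expectation in $T^iv$. Finally, $T^iv$ has exactly $M$ bosons on sites $0,\dots,L$. The first part is bounded on such vectors, and the bond has zero expectation in them.

The spectral theorem now gives $\|(e^{-t\mathcal K_T}-1)T^iv\|\le C\sqrt t$ for $t\le1$, uniformly in $k$. Removing the exponentials one at a time, we see that the right side of Eq. (A4) is at least

$$
\frac{t^r}{r!}\big[\langle u|T^r|v\rangle-C\sqrt t\,\big].
$$

By Eq. (A3), $\limsup_k\langle u|T^r|v\rangle\le C\sqrt t$. Letting $t\to0$ proves Eq. (A2).

### 3. The bound on the amplitude

Let $a'$, $c_a$ and $d_a$ be the analogs of $a$ built from the $b_j'$, $c_j$ and $d_j$. Let $P$ project onto at most $M$ bosons on sites $0,\dots,L$, counting both copies. Because $\phi_j\ge0$, the operator

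$$
P\,d_a^{\dagger2}c_a^2=-\tfrac14P\,(a^\dagger-a'^\dagger)^2(a+a')^2
$$

is a finite nonnegative combination of the operators in Eq. (A2).

The second copy has a definite particle number, so only terms that conserve $\hat N'$ contribute to the expectation. With $\nu=a^\dagger a$ and $\nu'=a'^\dagger a'$, we obtain

$$
\limsup_k\big\langle P\,[\nu(\nu-1)+\nu'(\nu'-1)-4\nu\nu']\big\rangle\le0 .
$$

Set $q=4n+1$. Since $\nu'\le n$ in $\Theta_k$, the bracket is at least $\nu(\nu-q)$, which in turn is at least $q(\nu-q)$. Hence $\limsup_k\langle P\nu\rangle\le q$.

The bounded site occupancies and Markov's inequality give

$$
|\langle a\rangle|\le\langle P\nu\rangle^{1/2}+\|a^\dagger\Theta_k\|\,\|(1-P)\Theta_k\|\le\langle P\nu\rangle^{1/2}+C_LM^{-1/2}.
$$

Letting $k\to\infty$ and then $M\to\infty$ proves Eq. (A1). Therefore $m=0$. ∎

## Appendix B: General properties of the two-boson problem

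### 1. The binding threshold

The expression for $\mathcal M_0$ follows from the one-boson problem and Lemma 1. Now let $\varepsilon_0<\Gamma$.

For two bosons, the interaction is the rank-one operator $U|00\rangle\langle00|$, where $|00\rangle$ has both particles on the impurity. The free spectrum has no points between $-2B$ and $-B$, and the repulsion raises the ground state above $-2B$. An eigenvalue $-B-y$ with $0<y<B$ therefore exists exactly when $1/U+\Pi(y)=0$. Here $\Pi$ is the free two-boson resolvent in the state $|00\rangle$:

$$
\begin{aligned}
\Pi(y)&=-\frac{Z^2}{B-y}+2Zr(y)+Q(y)=2ZG(y)+\frac{Z^2}{B-y}+Q(y),\\
Q(y)&=\iint\frac{d\rho(\omega)\,d\rho(\omega')}{B+y+\omega+\omega'} .
\end{aligned} \tag{B1}
$$

The first form shows that $\Pi$ decreases strictly from $\Pi(0)=-\mathcal P$ to $-\infty$. Hence $\eta_2>0$ if and only if $1/U>\mathcal P$. Together with Lemma 1, this proves Eq. (5.4).

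The function $\mathcal P$ is analytic for $\varepsilon_0<\Gamma$. Indeed, $-B$ is an isolated eigenvalue of $h$, and $Q(0)$ involves only the resolvent on the complementary spectral subspace.

In the second form of Eq. (B1), only $G$ is singular at $y=0$. Therefore

$$
\Pi(0)-\Pi(y)=\frac{2ZD(y)}{(\Gamma-\varepsilon_0)^2}\,[1+o(1)] .
$$

As a boundary point of $\mathcal M_1$ with $\varepsilon_0<\Gamma$ is approached from outside, we obtain

$$
\gamma\,\eta_2^{\,s}\sim\frac{(\Gamma-\varepsilon_0)^2}{2Z}\Big(\frac1U-\mathcal P\Big). \tag{B2}
$$

### 2. Contact between the first two lobes

Let $s>1/2$ and $\varepsilon_0\uparrow\Gamma$, so that $B\to0$. Then $\Gamma-\varepsilon_0\sim\gamma B^s$ and $Z\sim B^{1-s}/(s\gamma)$. Since $\omega+\omega'\ge2\sqrt{\omega\omega'}$,

$$
Q(0)\le\frac12\Big(\int\frac{d\rho(\omega)}{\sqrt\omega}\Big)^2=\frac12\Big(\frac1\pi\int_0^\infty\frac{r(x)}{\sqrt x}dx\Big)^2 .
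$$

Equation (5.2) gives the pointwise limit

$$
\gamma B^sr(By)\to\frac1{y^s-1}-\frac1{s(y-1)} .
$$

The left side is bounded by $C\min(1,y^{-s})$. For bounded $y$, this follows from $r(By)\le r(0)\le CB^{-s}$. For large $y$, it follows from $r(By)\le G(By)$ and $x+D(x)\ge cx^s$.

We may therefore use dominated convergence. The principal-value integral $\mathrm P\!\int_0^\infty y^{p-1}(y-1)^{-1}dy=-\pi\cot\pi p$, valid for $0<p<1$, gives

$$
\gamma B^{s-1/2}\int\frac{d\rho(\omega)}{\sqrt\omega}\to-\frac1s\cot\frac\pi{2s}.
$$

Inserting these limits in Eq. (5.3), we find

$$
\liminf_{B\to0}\gamma^2B^{2s-1}\mathcal P\ge\frac1{2s^2}\Big[4s-2-\cot^2\frac\pi{2s}\Big].
$$

The bracket increases with $s$ on $(1/2,1)$. At $s=0.7$ it equals $0.8-\cot^2(2\pi/7)>0$. For $0.7\le s<1$ we thus have $\mathcal P\to+\infty$, and $U\mathcal P\ge1$ holds for all sufficiently small $B$. This completes the proof of Theorem 2. ∎
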